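\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathcal M}
\newcommand{\normal}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[The real quotient of the Cartwright--Steger surface, by hand]
{The real quotient of the Cartwright--Steger surface,\\ determined by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stipsicz and Szab\'o proved that the quotient of the Cartwright--Steger surface
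by complex conjugation is homeomorphic to $\CP^2\#(S^1\times S^3)$. We give a
short proof of their theorem. The fundamental group is read off from one
identity in the lattice, which we check by hand. The intersection form is
determined by the Gauss--Bonnet theorem and a holomorphic two-form.
\end{abstract}

\maketitle

\section{Introduction}

The Cartwright--Steger surface $X$ is a compact quotient of the complex two-ball
with $\chi(X)=3$ and $b_1(X)=2$. It was found in the course of the enumeration
of fake projective planes \cite{PY,CS}. Those surfaces have no real structure
\cite[Theorem~5.1]{KK}, but $X$ does: Borisov and Yeung \cite{BY} wrote down
equations for it with rational coefficients.

Cartwright, Koziarz and Yeung \cite{CKY} studied the lattice of $X$, its
holomorphic automorphisms and its Albanese map $\alpha\colon X\to E$. Starting
from their description, Stipsicz and Szab\'o \cite{SS} identified the orbit
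space of complex conjugation. The purpose of this note is to give a simpler
proof of their result. We put $\omega=e^{2\pi i/3}$.

\begin{theorem}[{\cite[Theorem~1.1]{SS}}]\label{thm:main}
The holomorphic and antiholomorphic automorphisms of $X$ form a group $S_3$,
whose three reflections are the antiholomorphic ones. For each reflection $c$
the space $Y=X/\langle c\rangle$ is a closed oriented smooth four-manifold with
the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For a suitable identification $E=\C/(\Z+\omega\Z)$, the Albanese map
induces a map
\[
 \bar\alpha\colon Y\longrightarrow \M=E/\langle z\mapsto\bar z\rangle
\]
to the M\"obius band, and $\bar\alpha$ is an isomorphism on fundamental groups.
In particular $\pi_1(Y)\cong\Z$.
\item There is a homeomorphism between $Y$ and $\CP^2\#(S^1\times S^3)$.
\end{enumerate}
\end{theorem}

As in \cite{SS}, the real locus is identified along the way.

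\begin{corollary}\label{cor:branch}
The branch surface of the double branched cover $X\to Y$ is diffeomorphic to
$\#_3\RP^2$.
\end{corollary}

The proof in \cite{SS} has three substantial steps. The first shows that a
certain antiholomorphic involution of the ball normalizes
$\pi_1(X)=\langle a_1,a_2,a_3\rangle$, by evaluating three long words in
matrices over $\Z[e^{\pi i/6}]$. The second bounds $\pi_1(Y)$ from above, using
\textsf{GAP} to present a subgroup of index $864$ and to simplify a quotient of
it. The third finds the intersection form from the classification of the
singular Albanese fibers, circle-valued Morse theory and the $G$-signature
theorem. In later work, Baykur, Stipsicz and Szab\'o \cite{BSS} obtain the same
homeomorphism type for the quotient of a symplectic manifold modeled on $X$,
again reducing a presentation by computer. The Euler characteristic of the real
locus is recomputed from a genus-$109$ fibration in \cite{SS2}, and Akhmedov and
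Yeung \cite{AY} take Theorem~\ref{thm:main} as their starting point.

We replace the first two steps by choosing an involution $s$ for which
\[
 sa_1s=a_2a_1 .
\]
This one identity shows both that $s$ normalizes $\pi_1(X)$ and that $a_2$ dies
in $\pi_1(Y)$, and killing $a_2$ already makes $\pi_1(X)$ cyclic. For the third
step, negative curvature of the real locus gives $b_2(Y)\le1$, and a holomorphic
two-form gives $b_2^+(Y)\ge1$. Everything we quote about $X$ is listed in
Theorem~\ref{thm:CKY}. Those published facts were obtained with computer
assistance, but they say nothing about real structures, and no further machine
calculation is needed.

The Albanese lower bound for $\pi_1(Y)$ and the final application of the
Freedman--Quinn classification follow \cite{SS}. The curvature argument adapts
the one by which Kharlamov and Kulikov \cite{KK} excluded real structures on
fake projective planes. In \cite{SS} curvature is used only to see that the real
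locus is connected.

\section{The lattice of $X$ and its reflections}\label{sec:lattice}

\subsection{The lattice}

Let $\langle\,,\rangle$ be a Hermitian form of signature $(2,1)$ on $\C^3$,
linear in the first variable. We identify its set of negative lines with the
unit ball $\B\subset\C^2$. A \emph{complex reflection} with \emph{polar vector}
$e$ is the element of $\mathrm{PU}(2,1)$ given by
\begin{equation}\label{eq:refl}
 x\longmapsto x+(\lambda-1)\langle x,e\rangle e,
 \qquad \langle e,e\rangle=1,\quad |\lambda|=1,\quad\lambda\ne1 .
\end{equation}

\begin{theorem}[Cartwright--Steger, Cartwright--Koziarz--Yeung \cite{CKY}]
\label{thm:CKY}
There is a cocompact lattice in $\mathrm{PU}(2,1)$, generated by three complex
reflections $u,v,b$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The generators satisfy, among other relations,
\[
 u^3=v^4=1,\qquad (uv)^2=(vu)^2,\qquad vb=bv,\qquad (buv)^3=1 .
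\]
The element $j=(uv)^2$ acts on $\B$ as multiplication by $e^{\pi i/6}$.
\item The subgroup $\Pi$ generated by
\[
 a_1=vuv^{-1}j^4buvj^2,\quad a_2=v^2ubuv^{-1}uv^2j,\quad
 a_3=u^{-1}v^2uj^9bv^{-1}uv^{-1}j^8
\]
is torsion free of finite index, and $X=\Pi\backslash\B$. One has $\chi(X)=3$,
$p_g(X)=1$ and $H_1(X;\Z)=\Z^2$, with
\[
 [a_1]=(1,3),\qquad [a_2]=(-2,1),\qquad [a_3]=(-1,-1).
\]
\item The element $j^4$ normalizes $\Pi$ and induces a generator $\sigma$ of
$\operatorname{Aut}_{\mathrm{hol}}(X)\cong\Z/3\Z$. The automorphism
$\sigma_*(g)=j^4gj^{-4}$ of $\Pi$ satisfies
\begin{equation}\label{eq:sigma}
 \sigma_*(a_2)=a_3^{-1},\qquad \sigma_*(a_3)=W(a_1,a_2,a_3),
\end{equation}
where
\[
 W(x,y,z)=(x^{-1}y^{-1}x)\,y^2\,(x^{-1}y^{-1}x)\,z^{-1}\,(x^{-1}yx).
\]
It acts on $H_1(X;\Z)$ by $(m,n)\mapsto(n,-m-n)$.
\end{enumerate}
\end{theorem}

In the numbering of the arXiv version of \cite{CKY}, the generators and (a) are
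described in \S\S1.1--1.4; Proposition~1 there shows that $b$ is conjugate to
the complex reflection $u$. Part (b) is Theorem~2 together with Lemma~3. The
formulas in (c) are displayed directly after Theorem~2, and the automorphism
group is given in the Main Theorem.

By (a), we have $j^{12}=1$, and $j$ commutes with $u$ and $v$ (though not with
$b$). Rearranging $j=uvuv=vuvu$ gives
\begin{equation}\label{eq:K1}
 vuv=ju^{-1},\qquad uvu=jv^{-1},\qquad u^{-1}v^{-1}=j^{-1}vu .
\end{equation}
The middle equation and $u^2=u^{-1}$ yield the first of the following
identities, and its fourth power is the second:
\begin{equation}\label{eq:K2}
 uv^{-1}=j^{-1}u^{-1}vu,\qquad (uv^{-1})^4=j^{-4}.
\end{equation}

\subsection{The real structure}

We begin with a standard observation on complex reflection groups whose diagram
is a tree.

\begin{lemma}\label{lem:iota}
There is an antiholomorphic isometric involution $\iota$ of $\B$ that conjugates
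each of $u,v,b,j$ to its inverse.
\end{lemma}

\begin{proof}
Let $e_u,e_v,e_b$ be polar vectors of $u,v,b$. Their span is invariant under the
lattice, and a lattice acts irreducibly on $\C^3$, so they form a basis. Since
$v$ commutes with $b$, it preserves the line $\C e_b\neq\C e_v$. By
\eqref{eq:refl} this forces $\langle e_b,e_v\rangle=0$. Multiply $e_v$ and $e_b$
by unit scalars so that their products with $e_u$ are real. The Gram matrix of
the basis is then real.

The antilinear involution $\iota$ fixing this basis therefore satisfies
$\langle\iota x,\iota y\rangle=\overline{\langle x,y\rangle}$, and so acts on
$\B$ as an antiholomorphic isometry. For each of $u,v,b$, conjugation by $\iota$
replaces $\lambda$ by $\bar\lambda=\lambda^{-1}$ in \eqref{eq:refl}. Finally,
$\iota j\iota=(u^{-1}v^{-1})^2=(vu)^{-2}=j^{-1}$.
\end{proof}

Define
\[
 s=uj^{-5}\iota .
\]
Then $s^2=uj^{-5}u^{-1}j^5=1$ and $sjs=j^{-1}$. In particular $s$ fixes the
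origin of $\B$, which is the only fixed point of $j$.

\begin{proposition}\label{prop:key}
We have $sa_1s=a_2a_1$.
\end{proposition}

\begin{proof}
We show that both sides equal $jvu\,b^{-1}j^2$. In the product $a_2a_1$, the
word between the two letters $b$ is
\[
 uv^{-1}uv^2j\cdot vuv^{-1}j^4=(uv^{-1})^3j^5=vu^{-1}j=v^2uv,
\]
by $v^3=v^{-1}$, \eqref{eq:K2} and \eqref{eq:K1}. Using $vb=bv$, then
$(buv)^2=v^{-1}u^{-1}b^{-1}$, and then \eqref{eq:K1}, we get
\[
 a_2a_1=v^2u\,b\,v^2uv\,b\,uvj^2=v^2uv^2(buv)^2j^2
 =v(vuv)u^{-1}b^{-1}j^2=jvu\,b^{-1}j^2 .
\]
On the other side, $\iota a_1\iota$ is obtained by inverting each letter of
$a_1$. Hence
\begin{align*}
 sa_1s^{-1}
 &=uj^{-5}\cdot v^{-1}u^{-1}vj^{-4}b^{-1}u^{-1}v^{-1}j^{-2}\cdot j^5u^{-1}\\
 &=j^{-9}(uv^{-1})u^{-1}v\;b^{-1}\,(uvu)^{-1}j^3\\
 &=j^{-10}u^{-1}v^2\;b^{-1}\,vj^2
   &&\text{by \eqref{eq:K2} and \eqref{eq:K1}}\\
 &=j^{-10}u^{-1}v^{-1}\,b^{-1}j^2
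   &&\text{by $vb=bv$ and $v^4=1$}\\
 &=jvu\,b^{-1}j^2
   &&\text{by \eqref{eq:K1} and $j^{12}=1$.}\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:S3}
The involution $s$ normalizes $\Pi$, and so induces an antiholomorphic
involution $c$ of $X$. The holomorphic and antiholomorphic automorphisms of $X$
form the group $\langle\sigma,c\rangle\cong S_3$. The antiholomorphic ones are
the three reflections $\sigma^mc\sigma^{-m}$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:key} gives $sa_1s\in\Pi$ and $a_2=sa_1sa_1^{-1}$. The
latter implies
\begin{equation}\label{eq:sa2}
 sa_2s=a_1sa_1^{-1}s=a_2^{-1}.
\end{equation}
By \eqref{eq:sigma} we have $a_3=j^4a_2^{-1}j^{-4}$, so
$sa_3s=j^{-4}a_2j^4\in\Pi$. As $s^2=1$, it follows that $s\Pi s=\Pi$.

From $sj^4s=j^{-4}$ we obtain $c\sigma c=\sigma^{-1}$. Any antiholomorphic
automorphism differs from $c$ by a holomorphic one, that is, by a power of
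$\sigma$.
\end{proof}

Thus our $S_3$-action is the one considered in \cite{SS}, and the
Borisov--Yeung involution is one of its reflections. The automorphism $\sigma^m$
identifies the quotients by $c$ and by $\sigma^mc\sigma^{-m}$, compatibly with
the automorphism it induces on $E$. It therefore suffices to treat the
reflection $c$ induced by $s$.

Let $q\colon X\to Y$ be the quotient map and let $x_0\in X$ be the image of the
origin. Both $c$ and $\sigma$ fix $x_0$. They act on $\pi_1(X,x_0)=\Pi$ by
conjugation with $s$ and $j^4$, respectively.

\section{The fundamental group of $Y$}\label{sec:pi1}

We use twice the following fact \cite[Chapter~II, \S6]{Bredon}: if an involution
of a connected manifold has a fixed point, then the quotient map is onto on
$\pi_1$. Indeed, paths lift, and a loop based at the image of the fixed point
lifts to a loop.

\subsection{The lower bound}

Normalize the Albanese map by $\alpha(x_0)=0$. Since $H_1(X;\Z)$ is torsion
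free, $\alpha$ identifies it with the period lattice $H_1(E;\Z)$. By
functoriality, $\sigma$ and $c$ induce automorphisms $\sigma_E$ and $c_E$ of $E$
for which $\alpha$ is equivariant. They fix $0$, so they lift to a linear and an
antilinear map of the universal cover of $E$.

\begin{proposition}\label{prop:lower}
One can identify $E$ with $\C/(\Z+\omega\Z)$ so that $c_E(z)=\bar z$. The
quotient $\M=E/\langle c_E\rangle$ is a M\"obius band, and the induced map
$\bar\alpha\colon Y\to\M$ is onto on $\pi_1$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:key} and \eqref{eq:sa2}, $c_*$ fixes the class
$2[a_1]+[a_2]=(0,7)$, and hence fixes $e=(0,1)$. Choose the linear coordinate
$z$ in which $e$ has period $1$. The map $c_E$ is antilinear and fixes $1$, so
it is $z\mapsto\bar z$. The classes $e$ and $\sigma_*e=(1,-1)$ form a basis of
$H_1(X;\Z)$. Since $\sigma_E$ has order three, it is multiplication by
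$\omega^{\pm1}$, and so the period lattice is $\Z+\omega\Z$.

For $z=x+y\omega$, conjugation reads $(x,y)\mapsto(x-y,-y)$, and it fixes
exactly the circle $y=0$ of $E$. So $\M$ is a compact connected surface with
$\chi=0$ and one boundary component, that is, a M\"obius band. The map
$\bar\alpha\circ q$ is the composite $X\to E\to\M$, and both of these arrows are
onto on $\pi_1$. Hence so is $\bar\alpha$.
\end{proof}

\subsection{The upper bound}

Write $\normal{g}$ for the normal closure of $g$ in $\Pi$.

\begin{proposition}\label{prop:cyclic}
The group $\Pi/\normal{a_2}$ is infinite cyclic.
\end{proposition}

\begin{proof}
By \eqref{eq:sigma}, $\sigma_*$ carries $\normal{a_2}$ to $\normal{a_3}$, so we
may consider $\Pi/\normal{a_3}$ instead. In any group,
\[
 W(x,1,z)=z^{-1},\qquad W(x,y,1)=x^{-1}y^{-1}xy^2 .
\]
Since $\sigma_*^3=1$, the first formula of \eqref{eq:sigma} gives
$\sigma_*^2(a_3)=a_2^{-1}$. Applying $\sigma_*$ to the second formula, we
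obtain the relation
\[
 a_2^{-1}=W\bigl(\sigma_*(a_1),\,a_3^{-1},\,\sigma_*(a_3)\bigr)
\]
in $\Pi$. Modulo $\normal{a_3}$ its right-hand side is $\sigma_*(a_3)^{-1}$.
Therefore, in the quotient,
\[
 a_2=\sigma_*(a_3)=W(a_1,a_2,1)=a_1^{-1}a_2^{-1}a_1a_2^2 .
\]
This says that $a_1$ and $a_2$ commute. So $\Pi/\normal{a_3}$ is abelian, and it
equals $H_1(X;\Z)/\langle[a_3]\rangle=\Z^2/\langle(1,1)\rangle\cong\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
The homomorphism $q_*\colon\Pi\to\pi_1(Y)$ is onto because $c$ fixes $x_0$.
From $q\circ c=q$ and Proposition~\ref{prop:key} we get
$q_*(a_1)=q_*(sa_1s)=q_*(a_2a_1)$, so $q_*(a_2)=1$.
Propositions~\ref{prop:cyclic} and~\ref{prop:lower} now provide surjections
\[
 \Z\cong\Pi/\normal{a_2}\xrightarrow{\ q_*\ }\pi_1(Y)
 \xrightarrow{\ \bar\alpha_*\ }\pi_1(\M)\cong\Z .
\]
A surjection $\Z\to\Z$ is injective, so both maps are isomorphisms.
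\end{proof}

\section{End of the proof of Theorem~\ref{thm:main}}\label{sec:form}

Let $F$ be the fixed set of $c$; it contains $x_0$. An antiholomorphic
involution of a complex surface preserves the orientation, and near a fixed
point it is smoothly equivalent to $(x,w)\mapsto(x,-w)$ on $\R^2\times\C$. Hence
$F$ is a closed surface, and the usual coordinates $(x,w^2)$ make $Y$ a closed
smooth four-manifold, with $q$ a double cover branched along $q(F)\cong F$. We
orient $Y$ so that $q$ has degree $+2$.

\begin{proposition}\label{prop:b2}
We have $b_2(Y)=b_2^+(Y)=1$ and $F\cong\#_3\RP^2$.
\end{proposition}

\begin{proof}
Part (a) gives $b_1(Y)=b_3(Y)=1$, so $\chi(Y)=b_2(Y)$. The formula
$\chi(X)=2\chi(Y)-\chi(F)$ for a double branched cover becomes
\begin{equation}\label{eq:chi}
 \chi(F)=2b_2(Y)-3 .
\end{equation}
The ball metric on $X$ has negative sectional curvature, and $F$ is totally
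geodesic because it is the fixed set of an isometry. By the Gauss--Bonnet
theorem every component of $F$ has negative Euler characteristic. As $F$ is
nonempty, \eqref{eq:chi} gives $b_2(Y)\le1$.

Since $p_g(X)=1$, the space of holomorphic two-forms is nonzero. The antilinear
involution $\Omega\mapsto\overline{c^*\Omega}$ of this space fixes some
$\Omega\ne0$. The form $\operatorname{Re}\Omega$ is then closed and
$c$-invariant. By the transfer isomorphism $H^2(Y;\R)\cong H^2(X;\R)^c$, its
class is $q^*\eta$ for some $\eta\in H^2(Y;\R)$, and
\[
 2\,\eta^2[Y]=\int_X\operatorname{Re}\Omega\wedge\operatorname{Re}\Omega
 =\frac12\int_X\Omega\wedge\overline\Omega>0 .
\]
Thus $b_2^+(Y)\ge1$, and so $b_2(Y)=b_2^+(Y)=1$.

Now \eqref{eq:chi} gives $\chi(F)=-1$. Each component contributes at most $-1$,
so $F$ is connected, and hence $F\cong\#_3\RP^2$.
\end{proof}

This proves Corollary~\ref{cor:branch}. For the homeomorphism type we use the
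following classification, in which $\Lambda=\Z[t,t^{-1}]$ carries the involution
$t\mapsto t^{-1}$; see \cite[\S10.7]{FQ} and also \cite{SW,Hambleton}.

\begin{theorem}[Freedman--Quinn]\label{thm:FQ}
If $N$ is a closed oriented smooth four-manifold with $\pi_1(N)\cong\Z$ and
universal cover $\widetilde N$, then the $\Lambda$-module $H_2(\widetilde N;\Z)$
is free of finite rank, and its equivariant intersection form $\lambda_N$ is
Hermitian and nonsingular. Two such manifolds with isometric forms are
homeomorphic.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Let $N$ be as in Theorem~\ref{thm:FQ}, with $b_2(N)=b_2^+(N)=1$. The exact
sequence of the infinite cyclic cover contains
\[
 H_2(\widetilde N;\Z)\xrightarrow{\ t-1\ }H_2(\widetilde N;\Z)
 \longrightarrow H_2(N;\Z)\longrightarrow H_1(\widetilde N;\Z)=0 .
\]
So $H_2(\widetilde N;\Z)$ has rank $b_2(N)=1$ over $\Lambda$, and $\lambda_N$ is
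given by a single self-conjugate unit of $\Lambda$. The units are the elements
$\pm t^n$, and only $\pm1$ are self-conjugate. Setting $t=1$ in $\lambda_N$
gives the ordinary intersection form of $N$, which is positive. Hence
$\lambda_N=\langle1\rangle$.

This applies to $\CP^2\#(S^1\times S^3)$, and it applies to $Y$ by part (a) and
Proposition~\ref{prop:b2}. By Theorem~\ref{thm:FQ} the two manifolds are
homeomorphic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY}
A.~Akhmedov and S.-K. Yeung,
\emph{The real Albanese map and smooth topology of the Cartwright--Steger
quotient}, arXiv:2610.04460.

\bibitem{BSS}
R.~\.I. Baykur, A.~I. Stipsicz and Z.~Szab\'o,
\emph{Small Lefschetz fibrations on the BMY line}, arXiv:2610.02261.

\bibitem{BY}
L.~Borisov and S.-K. Yeung,
\emph{Explicit equations of the Cartwright--Steger surface},
\'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020), Article 10.

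\bibitem{Bredon}
G.~Bredon,
\emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{CKY}
D.~Cartwright, V.~Koziarz and S.-K. Yeung,
\emph{On the Cartwright--Steger surface},
J. Algebraic Geom. \textbf{26} (2017), 655--689; arXiv:1412.4137.

\bibitem{CS}
D.~Cartwright and T.~Steger,
\emph{Enumeration of the $50$ fake projective planes},
C. R. Math. Acad. Sci. Paris \textbf{348} (2010), 11--13.

\bibitem{FQ}
M.~H. Freedman and F.~Quinn,
\emph{Topology of 4-Manifolds}, Princeton University Press, 1990.

\bibitem{Hambleton}
I.~Hambleton,
\emph{Intersection forms, fundamental groups and 4-manifolds},
Proceedings of the G\"okova Geometry--Topology Conference 2008, 137--150.

\bibitem{KK}
V.~Kharlamov and V.~Kulikov,
\emph{On real structures of rigid surfaces},
Izv. Ross. Akad. Nauk Ser. Mat. \textbf{66} (2002), 133--152.

\bibitem{PY}
G.~Prasad and S.-K. Yeung,
\emph{Fake projective planes}, Invent. Math. \textbf{168} (2007), 321--370.

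\bibitem{SS}
A.~I. Stipsicz and Z.~Szab\'o,
\emph{The real quotient of the Cartwright--Steger surface}, arXiv:2609.09207.

\bibitem{SS2}
A.~I. Stipsicz and Z.~Szab\'o,
\emph{Braid monodromy and the Cartwright--Steger surface}, arXiv:2611.19620.

\bibitem{SW}
R.~Stong and Z.~Wang,
\emph{Self-homeomorphisms of 4-manifolds with fundamental group $\Z$},
Topology Appl. \textbf{106} (2000), 49--56.

\end{thebibliography}

\end{document}
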